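\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,microtype}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{topsep=0.5ex,itemsep=0ex,parsep=0.3ex}
\usepackage[margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\defn}[1]{\emph{#1}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title{\bf 3-Colouring Planar Graphs via Shortest Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dujmovi\'c, Morin, Norin and Wood [arXiv:2507.03163] proved that $n$-vertex
planar graphs have 3-colourings whose monochromatic components have
$O(n^{4/9})$ vertices. We give a short proof that uses only the classical
separator results of Lipton and Tarjan, and that improves the bound to
$O(n^{2/5})$.
\end{abstract}

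\section{Introduction}
\label{Introduction}

Four colours suffice to colour any planar graph with no monochromatic
edge~\cite{AH89,RSST97}. With three colours, monochromatic edges cannot always
be avoided, but one can still try to keep every connected monochromatic
subgraph small.

A \defn{$k$-colouring} of a graph gives each vertex one of $k$ colours, with no
restriction on adjacent vertices. Its \defn{monochromatic components} are the
components of the subgraphs induced by the colour classes. It has
\defn{clustering} $q$ if none of these components has more than $q$ vertices.
Wood~\cite{WoodSurvey} surveys the area.

Write $f_k(n)$ for the least $q$ such that all $n$-vertex planar graphs have a
$k$-colouring with clustering $q$. Linial, Matou\v{s}ek, Sheffet and
Tardos~\cite{LMST08} proved that $f_2(n)\in\Theta(n^{2/3})$ and
$f_3(n)\in O(n^{1/2})$, while a construction of Kleinberg, Motwani, Raghavan
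and Venkatasubramanian~\cite{KMRV97} gives $f_3(n)\in\Omega(n^{1/3})$.
Dujmovi\'c, Morin, Norin and Wood~\cite{DMNW25} lowered the upper bound to
$O(n^{4/9})$. Their proof combines the planar grid minor theorem, a
face-weighted cycle separator theorem, a treewidth-preserving triangulation
lemma, and a recursive decomposition along nooses. Building on these tools,
Dujmovi\'c, Houdrouge and Morin~\cite{DHM26} obtained the same bound for every
proper minor-closed class. For planar graphs we give a proof that needs none of
these tools, and that yields a smaller exponent.

\begin{thm}
\label{Main}
Planar graphs on $n$ vertices have 3-colourings with clustering $O(n^{2/5})$.
In particular, $f_3(n)\in O(n^{4/9})$.
\end{thm}

Section~\ref{Separators} recalls two standard lemmas and then constructs a
separator that is path-like apart from a few edges. Section~\ref{MainProof}
colours this separator, which proves Theorem~\ref{Main}. The constants are
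explicit, but no effort is made to reduce them.

\section{Layerings and Separators}
\label{Separators}

Graphs are finite and simple; loops and parallel edges created by contractions
are discarded. For a real number $q>0$, a \defn{$q$-separator} of a graph $G$
is a set $S\subseteq V(G)$ such that no component of $G-S$ has more than $q$
vertices.

A \defn{layering} of $G$ is an ordered partition $(L_1,\dots,L_t)$ of $V(G)$
into \defn{layers} such that the ends of each edge lie in the same layer or in
consecutive layers. Its \defn{width} is $\max_i|L_i|$. A graph with a layering
of width $w$ is 2-colourable with clustering $w$: colour the layers
alternately.

\subsection{Planar Graphs}

The Planar Separator Theorem~\cite{LT79} provides a $\frac{2n}{3}$-separator of
size at most $\sqrt{8n}$ in any $n$-vertex planar graph. The first two lemmas
are a well-known consequence of this theorem and a well-known variant of a step
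in its proof. We recall the short arguments.

\begin{lem}[Lipton and Tarjan~\cite{LT80}]
\label{LT}
If $G$ is an $n$-vertex planar graph and $q>0$, then $G$ has a $q$-separator
with at most $16n/\sqrt{q}$ vertices.
\end{lem}

\begin{proof}
While some component $C$ has $k>q$ vertices, delete a $\frac{2k}{3}$-separator
of $C$ of size at most $\sqrt{8k}$, and pay for it by charging $\sqrt{8/k}$ to
each vertex of $C$. Read from last to first, the components in which a given
vertex is charged have more than $q,\frac32q,(\frac32)^2q,\dots$ vertices. So
each vertex pays at most $\sqrt{8/q}\,\sum_{i\geq0}(2/3)^{i/2}<16/\sqrt{q}$.
\end{proof}

The next lemma is Thorup's form~\cite{Thorup04} of the fundamental-cycle lemma
in~\cite{LT79}.

\begin{lem}
\label{ThreePaths}
Let $T$ be a rooted spanning tree of a planar graph $G$, and let
$U\subseteq V(G)$. Then $T$ has three paths starting at the root (not
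necessarily distinct) such that, if $X$ is the union of their vertex-sets, then
each component of $G-X$ contains at most $\frac12|U|$ vertices of $U$.
\end{lem}

\begin{proof}
We may assume that $|V(G)|\geq4$ and, after adding edges, that $G$ is a plane
triangulation. By planar duality, the duals of the edges not in $T$ form a
spanning tree $T^*$ of the dual graph. Assign each vertex of $U$ to an incident
face. Let $f$ be a weighted centroid of $T^*$, so that each component of
$T^*-f$ is assigned at most $\frac12|U|$ vertices. Take the paths in $T$ from
the root to the three vertices of $f$. Each component of $T^*-f$ consists of
the faces on one side of the cycle in $T+e$, for some edge $e$ of $f$. The
vertices of $f$ and of these cycles are in $X$. Hence the faces incident to any
one component of $G-X$ all lie in one component of $T^*-f$, and the result
follows.
\end{proof}

As in~\cite{LMST08,DMNW25}, we choose a $q$-separator $S$, use one colour on
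$G-S$, and use the other two on $G[S]$. By Lemma~\ref{LT}, a $k$-vertex planar
graph is 2-colourable with clustering $O(k^{2/3})$. Taking
$k=|S|\in O(n/\sqrt q)$ and $q=n^{1/2}$ gives the bound of~\cite{LMST08}. The
insight of~\cite{DMNW25} is that $G[S]$ can be made much simpler than its size
suggests. They illustrate this with the square grid, where evenly spaced rows
and columns form a $q$-separator that induces a subdivision of a graph with
only $O(n/q)$ edges. We show that something similar holds in every planar
graph. In effect, this lets us take $k\in O(n/q)$, and $(n/q)^{2/3}=q$ when
$q=n^{2/5}$.

The separator is grown from shortest paths. Decompositions into such paths, and
the fact that a shortest path contains at most three neighbours of any vertex,
have been used often before~\cite{AGGNT14,HOQRS17,vdHW18}, as has the
combination of fundamental cycles with breadth-first layerings~\cite{DMW17}.
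The point here is to restart the breadth-first search from the \emph{whole} of
the current separator, so that each new path is adjacent to it only at one end.

\begin{lem}
\label{Key}
If $G$ is an $n$-vertex planar graph and $q>0$, then $G$ has a $q$-separator
$S$ and a set $F$ of at most $486n/q$ edges such that $G[S]-F$ has a layering
of width at most $3$.
\end{lem}

\begin{proof}
By adding edges, we may assume that $G$ is connected. We construct disjoint
sets $X_0,X_1,\dots$ such that each $S_i:=X_0\cup\dots\cup X_i$ induces a
connected subgraph. Let $X_0$ consist of any one vertex.

Suppose that $i\geq1$ and $G-S_{i-1}$ has a component with vertex-set $U_i$,
where $|U_i|>q$. For $v\in V(G)$, let $d_i(v)$ be the distance in $G$ from $v$
to $S_{i-1}$. Contract $S_{i-1}$ to a single vertex, and take a breadth-first
spanning tree of the resulting planar graph, rooted at this vertex. Each
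non-root vertex $v$ has depth $d_i(v)$. Apply Lemma~\ref{ThreePaths} to this
tree and $U_i$, and let $X_i$ be the set of non-root vertices on the three
paths. Then $G[S_i]$ is connected, and:
\begin{enumerate}[(a)]
\item each component of $G-S_i$ contains at most $\frac12|U_i|$ vertices of
$U_i$;
\item $X_i$ has at most three vertices with any given value of $d_i$;
\item $G[X_i]$ has at most three components.
\end{enumerate}
By (a), $X_i$ is non-empty. So the process stops, say after $m$ steps, with a
$q$-separator $S:=S_m$.

To bound $m$, let step $i$ charge $1/|U_i|$ to each vertex of $U_i$. If $i<j$
and $U_i$ meets $U_j$, then $U_j$ is contained both in $U_i$ and in a component
of $G-S_i$, so $|U_j|\leq\frac12|U_i|$ by (a). Thus each vertex is charged at
most $\frac1q(1+\frac12+\frac14+\cdots)=\frac2q$, and $m\leq 2n/q$.

Let $F$ be the set of edges joining two distinct sets among $X_0,\dots,X_m$.
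For $i\geq1$, grouping the vertices of $X_i$ by their value of $d_i$ gives a
layering of $G[X_i]$, which has width at most 3 by (b). Listing $X_0$ and then
these layerings, one after another, gives the desired layering of $G[S]-F$.

It remains to bound $|F|$. Fix $i<j$, and consider an edge $vw$ with
$v\in X_i$ and $w\in X_j$. Since $v\in S_{j-1}$, we have $d_j(w)=1$, so (b)
leaves at most three choices for $w$. Given $w$, there are at most nine choices
for $v$: either $i=0$, or $|d_i(v)-d_i(w)|\leq1$ and (b) applies again. So at
most 27 edges join $X_i$ and $X_j$. Now contract each component of each
$G[X_i]$ to a vertex. By (c), this turns $G[S]$ into a planar graph with at
most $3m+1$ vertices, and hence with at most $9m$ edges. So at most $9m$ pairs
$\{X_i,X_j\}$ are joined by an edge, and $|F|\leq27\cdot9m\leq486n/q$.
\end{proof}

\section{Main Proof}
\label{MainProof}

We colour the layers from Lemma~\ref{Key} alternately, except near the edges of
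$F$, where we use Lemma~\ref{LT}. This gives the following explicit form of
Theorem~\ref{Main}. For large $n$ it implies the explicit bound $16n^{4/9}$
of~\cite{DMNW25}.

\begin{thm}
\label{MainPrecise}
For all $n\geq1$, every $n$-vertex planar graph $G$ has a 3-colouring with
clustering $256\,n^{2/5}$.
\end{thm}

\begin{proof}
Let $q:=256\,n^{2/5}$, so $n=q^{5/2}/2^{20}$. Take $S$, $F$ and a layering
$(L_1,\dots,L_t)$ of $G[S]-F$ from Lemma~\ref{Key}, and let
$L_0:=L_{t+1}:=\varnothing$. Call a layer \defn{bad} if it contains an end of
an edge in $F$, and \defn{good} otherwise. Thus an edge of $G[S]$ with one end
in a good layer $L_i$ has its other end in $L_{i-1}\cup L_i\cup L_{i+1}$.

Let $Y$ be the union of the good layers with odd index. Let $W$ be the union of
$L_{i-1}\cup L_i\cup L_{i+1}$ over all bad layers $L_i$. At most $2|F|$ layers
are bad, so $|W|\leq18|F|$. By Lemma~\ref{LT}, $G[W]$ has a $q$-separator $Z$
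with
\[
|Z|\leq\frac{16\cdot18\cdot486\,n}{q^{3/2}}=\frac{139968}{2^{20}}\,q<\frac q7 .
\]
Colour $V(G)\setminus S$ red, colour $Y\cup Z$ yellow, and colour the rest of
$S$ blue. Let $C$ be a monochromatic component. We show that $|V(C)|\leq q$.
If $C$ is red, this holds because $S$ is a $q$-separator.

Suppose that $C$ is blue. If $V(C)\subseteq W$, then $C$ is a connected
subgraph of $G[W]-Z$, so $|V(C)|\leq q$. Otherwise, $C$ has a vertex outside
$W$, say in $L_i$. Then $L_{i-1}$, $L_i$ and $L_{i+1}$ are all good. Since
$L_i$ contains a blue vertex, $i$ is even, and so
$L_{i-1}\cup L_{i+1}\subseteq Y$. Hence $V(C)\subseteq L_i$, and
$|V(C)|\leq3\leq q$.

Finally, suppose that $C$ is yellow. Each component of $G[Y]$ lies in a single
layer, so if $V(C)\subseteq Y$ then $|V(C)|\leq3$. Otherwise, each component of
$G[Y]$ that meets $C$ has a neighbour in $Z\setminus Y$. A vertex of
$Z\setminus Y$ has neighbours in at most two of the layers that form $Y$, and
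these two layers contain at most six vertices. Hence
$|V(C)|\leq|Z|+6|Z|<q$.
\end{proof}

\end{document}
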